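\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\Term}{\mathit{Term}}

\title{Optimal Asymptotic Bounds for VASS MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the running time of a Markov decision process over a vector addition system with states (VASS MDP) grows with the initial counter value $n$. For a strongly connected VASS MDP we show that either every quantile of the worst-case running time is in $\Theta(n^k)$ for one integer $k$, or some strategy runs for $2^{\Omega(n)}$ steps with probability $1-2^{-\Omega(n)}$. The case and the degree $k$ are computable in polynomial time. Earlier results lose a factor $n^\varepsilon$ in the first case, give only $2^{n^{1/2-\varepsilon}}$ in the second, and bound $k$ in terms of the number of transitions. We determine the largest possible $k$ in dimension $d$ exactly. It is in $\Theta(\alpha^d)$ for $\alpha=2.198\ldots$, so the bound $2^d$ known for non-probabilistic VASS fails for VASS MDPs. For non-probabilistic VASS the exact value is the Fibonacci number $F_{d+1}$. We also extend the classification to VASS MDPs that are not strongly connected.
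\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) \cite{HP} is a finite graph whose edges add integer vectors to $d$ counters. A computation ends when a counter drops below zero. VASS serve as abstractions in the complexity analysis of programs \cite{SZV}, where the basic question is how the running time and the counters grow when all counters start at $n$. Leroux \cite{Ler} showed that this growth is polynomial or at least exponential. Zuleger \cite{Zul} proved that in a strongly connected VASS it is in $\Theta(n^k)$ for an integer $k\le 2^d$ or in $2^{\Omega(n)}$, and gave a polynomial-time algorithm that finds the case and $k$.

Probabilistic programs lead to VASS MDPs, in which some states choose their transition at random. Their expected running time was studied in \cite{BCKNV}, but it is infinite already for a fair random walk. Ajdar\'ow and Ku\v{c}era \cite{AK23} therefore introduced \emph{asymptotic estimates}, which hold with probability tending to one after $n$ is replaced by $n^{1\pm\varepsilon}$, and classified the one-dimensional case.

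The closest earlier work is due to Ajdar\'ow. In \cite{A25} he shows that a strongly connected VASS MDP with transition set $T$ has either a tight asymptotic estimate $n^k$ with $k\le 2^d\cdot 3^{|T|}$ or the lower asymptotic estimate $2^{\sqrt n}$, and that the case and $k$ are computable in polynomial time. In the recent paper \cite{A26} he proves for arbitrary VASS MDPs that either every superpolynomial function is an upper asymptotic estimate or $2^{\sqrt n}$ is a lower one. The degree bound given there for strongly connected systems is $2\cdot3^{d+|T|}$.

\medskip\noindent\textbf{Our Contribution:}
Our main result (Section~\ref{sec-sc}) brings each of the three bounds of \cite{A25} to its optimal form and keeps the polynomial running time.
\begin{itemize}
\item In the polynomial case, the complexity is determined up to a constant factor at every confidence level.
\item In the other case, it is at least $2^{\Omega(n)}$. This is best possible, since a VASS that doubles a counter $n$ times has complexity $2^{\Theta(n)}$.
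\item The largest possible degree depends only on $d$, and we determine it exactly. Its first values are $2,4,10,22,46,106$. For non-probabilistic VASS, the same proof replaces the bound $2^d$ of \cite{Zul} by the exact value $F_{d+1}$.
\end{itemize}
Our next result (Section~\ref{sec-general}) removes strong connectivity, an extension proposed in \cite{A25}. In an arbitrary VASS MDP, every quantile outside an explicit countable set of thresholds is bounded, in $\Theta(n^k)$, or in $2^{\Omega(n)}$. An example shows that the thresholds have to be excluded.

We build on ideas from \cite{Zul,Ler,AK23,A25}, identified in Section~\ref{sec-informal}, but the proofs do not rely on the results of those papers.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$. The Fibonacci numbers are $F_0=0$, $F_1=1$, $F_{j+2}=F_{j+1}+F_j$. The bracket $[p\in B]$ is $1$ if $p\in B$ and $0$ otherwise. We use the following form of linear programming duality.

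\begin{lemma}[Tucker \cite{Tuc}]\label{lem-tucker}
For every linear subspace $L\subseteq\Q^I$, with $I$ finite, there are non-negative vectors $s\in L$ and $s'\in L^\perp$ such that for each $i\in I$ exactly one of $s(i)$, $s'(i)$ is positive.
\end{lemma}

\subsection{VASS Markov Decision Processes}

A \emph{VASS MDP} over a set $\Count$ of $d\ge1$ counters is a tuple $\A=(Q,(Q_n,Q_p),T,P)$. The finite set $Q$ of states consists of nondeterministic states $Q_n$ and probabilistic states $Q_p$. The finite set $T\subseteq Q\times\Z^{\Count}\times Q$ contains at least one transition out of every state, and $u_t$ denotes the update vector of $t$. The function $P$ gives positive rational probabilities, summing to one, to the transitions out of each probabilistic state. We put $P(t)=1$ for all other transitions. We call $\A$ \emph{non-probabilistic} if $Q_p=\emptyset$, and \emph{strongly connected} if its graph is. All numbers are encoded in binary.

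A \emph{configuration} $pv$ consists of a state and a vector $v\in\Z^{\Count}$. It is \emph{terminal} if $v$ has a negative entry. A \emph{strategy} resolves the nondeterministic choices, possibly at random, using the whole history. A strategy $\sigma$ and a configuration $pv$ define a probability measure $\Prob^\sigma_{pv}$ on infinite computations. Computations are continued past terminal configurations.

An \emph{action} is either a single transition out of a nondeterministic state or the set of all transitions out of a probabilistic state. An \emph{end component} is a non-empty union of actions that forms a strongly connected graph. A maximal one is a \emph{MEC}.

A \emph{flow} is a vector $x\in\Q^T$ such that inflow equals outflow at every state and $x(t)=P(t)x(a)$ for every action $a$ and $t\in a$, where $x(a)=\sum_{t\in a}x(t)$. Flows may have negative entries. A non-negative flow is a \emph{multi-component}. The \emph{effect} of $x$ is $\Delta(x)=\sum_t x(t)u_t$. For $B\subseteq Q$, the vector $x|_B$ keeps only the entries of transitions with source in $B$. It is again a flow if no transition in the support of $x$ has exactly one end in $B$. We say that $x$ is \emph{on} $T'\subseteq T$ if its support is contained in $T'$, and \emph{inside} $B$ if $x=x|_B$. A multi-component is a non-negative combination of cycles, so every connected component of its support is an end component.

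\subsection{Complexity of VASS Computations}

Let $\Term$ be the index of the first terminal configuration of a computation, or $\infty$ if there is none. The \emph{termination complexity} is $\calL=\Term$. The \emph{counter complexity} $\calC[c]$ is the supremum of the values of $c$ before time $\Term$. The \emph{transition complexity} $\calT[t]$ is the number of uses of $t$ among the first $\Term$ steps. Throughout, $\F$ is one of these measures.

Fix an initial state $p_0$, and let $\vec n$ be the vector with all entries equal to $n$. For $0<\rho<1$, the \emph{fixed probability bound} \cite{AKN,A25} is
\[
f^\F_\rho(n)=\min\{m\in\Z \mid \Prob^\sigma_{p_0\vec n}[\F\le m]\ge\rho\text{ for every strategy }\sigma\},
\]
with $\min\emptyset=\infty$. The function used in \cite{A25} is the maximum of these over $p_0$. If $f^\F_\rho\in\Theta(n^k)$ for all $\rho$ and $p_0$, then in particular $n^k$ is a tight asymptotic estimate of $\F$. In a non-probabilistic VASS, $f^\F_\rho$ is the usual worst-case complexity.

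\section{Strongly Connected VASS MDPs}\label{sec-sc}

Let $\mu\in\{1,2\}$. For positive integers $m_1,\dots,m_g$ define
\begin{equation}\label{eq-rec}
r_1=1,\qquad r_{j+1}=\mu\Big(r_j+\sum_{h=1}^{j}(m_h-1)\,r_h\Big).
\end{equation}
Let $K_\mu(d)$ be the maximum of $r_{g+1}$ over all sequences with $m_1+\dots+m_g=d$.

\begin{theorem}\label{thm-main}
Let $\A$ be a strongly connected $d$-dimensional VASS MDP and let $\F\in\{\calL,\calC[c],\calT[t]\}$. Exactly one of the following holds, independently of the initial state $p_0$:
\begin{itemize}
\item there is $k\in\N$, $k\le K_2(d)$, such that $f^\F_\rho\in\Theta(n^k)$ for every $0<\rho<1$;
\item there are $\delta>0$ and a strategy $\sigma$ such that $\Prob^\sigma_{p_0\vec n}[\F\ge2^{\delta n}]\ge1-2^{-\delta n}$ for all large $n$.
\end{itemize}
The case, and in the first case the value of $k$, can be computed in polynomial time. If $\A$ is non-probabilistic, then $k\le K_1(d)$.
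\end{theorem}

\begin{theorem}\label{thm-opt}
For every $d\ge1$, the degree $K_2(d)$ is attained by the termination complexity of a strongly connected $d$-dimensional VASS MDP, and $K_1(d)$ is attained by a non-probabilistic one. Moreover,
\[
K_1(d)=F_{d+1},\qquad \tfrac34\,\alpha^d\le K_2(d)\le\alpha^d,\qquad\text{where }\alpha=\Big(\frac{11+\sqrt{105}}2\Big)^{1/3}=2.198\ldots
\]
\end{theorem}

Section~\ref{sec-informal} explains the ideas. Section~\ref{sec-systems} defines a degree for every counter and transition by means of constraint systems. Section~\ref{sec-formal} derives both theorems from properties of these degrees.

\subsection{Informal Description}\label{sec-informal}

Two things limit how often a transition can be used. The first is \emph{drift}. If a set of states is entered only $n^j$ times, then a counter of size $n^i$ can carry only $n^{i+j}$ units into it. A multi-component that is repeated more often than this must be balanced on that counter within the set. This observation, and the nested loops that attain the resulting bounds, come from \cite{Zul}. The dual constraint systems for VASS MDPs come from \cite{AK23}.

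The second is \emph{noise}. A fair random walk on a quantity of size $n^i$ lasts about $n^{2i}$ steps unless it is repeatedly reset. Such resets, the linear space of vectors that can be reset, the resulting test for noise, and the skipping of idle rounds in the algorithm are ideas of \cite{A25}. Our exponential strategy is a version of the iteration schemes of \cite{Ler}.

The improvements come from four further steps. We bound noise by the square of a potential, which loses only constant factors. We carry out resets by fixed schedules whose capacity exceeds the expected demand by a large constant factor, so that Markov's inequality suffices. In the exponential case, we correct the noise after each batch of linear length, which fails with probability $2^{-\Omega(n)}$. Finally, we bound the degree by tracking subspaces of directions in which counters of equal degree can still be moved. Each dimension lost among the counters of degree $i$ adds at most $2i$ to the degree, or at most $i$ if there is no randomness.

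\subsection{Constraint Systems}\label{sec-systems}

Fix a strongly connected $\A$ and a function $\iota\colon\Count\to\N\cup\{\infty\}$. We think of $c$ as starting at $n^{\iota(c)}$. Theorems~\ref{thm-main} and~\ref{thm-opt} use $\iota\equiv1$, and Section~\ref{sec-general} needs arbitrary $\iota$.

We assign degrees in rounds $k=1,2,\dots$. Round $k$ decides which counters and transitions have degree $k$. Those that never receive a degree have degree $\infty$. Let $T_k=\{t\mid\deg t\ge k\}$, so that $T_k=T$ for $k\le1$. For $k\ge1$, the set $T_k$ will be the support of a multi-component $x_k$. We start with any multi-component $x_1$ with support $T$.

A \emph{$k$-block} is the state set of a connected component of the graph $(Q,T_k)$. It is \emph{trivial} if no transition of $T_k$ starts in it. Blocks become finer as $k$ grows. We write $B_k(p)$ for the $k$-block of $p$, and $V_k(p)$ for the linear span of the effects of the $T_k$-cycles in $B_k(p)$. The $(k+1-\deg c)$-blocks are known at the start of round $k$: if $c$ has no degree yet, the only such block is $Q$.

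A \emph{$k$-local potential} is a function
\[
\varphi(pv)=z(p)+\sum_c y(c,p)\,v(c)
\]
with rational coefficients, where $y(c,\cdot)$ is constant on each $(k+1-\deg c)$-block and is zero if $\iota(c)>k$. A transition $t=(p,u,q)\in T_k$ changes it by the constant $\varphi(t)=z(q)-z(p)+\sum_cy(c,p)u(c)$. The \emph{drift} of an action $a\subseteq T_k$ is $\varphi(a)=\sum_{t\in a}P(t)\varphi(t)$.

Round $k$ has two steps.

\medskip\noindent\textbf{Noise test.} An action $a\subseteq T_k$ is \emph{noisy in round $k$} if it has a \emph{witness} $(i,\varphi)$, that is:
\begin{itemize}
\item $i$ is the degree of some counter, and $2i\le k$;
\item $\varphi$ is a $(k-i)$-local potential that depends only on counters of degree at most $i$;
\item $\varphi$ has drift zero on every action in $T_{k-i+1}$, but $\varphi(t)\ne0$ for some $t\in a$.
\end{itemize}

\noindent\textbf{System $(\mathrm I_k)$.} Find a multi-component $x$ on $T_k$ that vanishes on the noisy actions and satisfies
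\[
\Delta(x|_B)(c)\ge0\qquad\text{for all $c$ with $\iota(c)\le k$ and all $(k+1-\deg c)$-blocks $B$.}
\]
Solutions are closed under addition. Hence there is a \emph{maximal} solution $x_{k+1}$, which makes strict every inequality $x(t)\ge0$ or $\Delta(x|_B)(c)\ge0$ that some solution makes strict. The transitions $t\in T_k$ with $x_{k+1}(t)=0$ receive degree $k$. So do the counters $c$ that have no degree yet and satisfy $\iota(c)\le k$ and $\Delta(x_{k+1})(c)=0$.

\medskip
Note that $\deg c\ge\iota(c)$ and that all transitions of an action have the same degree.

\begin{lemma}\label{lem-basic}
The following hold for every $k\ge1$.
\begin{enumerate}
\item[(a)] If $\deg c<k$, then $\Delta(x_k|_B)(c)=0$ for every $(k-\deg c)$-block $B$. If $\iota(c)<k\le\deg c$, then $\Delta(x_k)(c)>0$.
\item[(b)] There is a $k$-local potential $\varphi_k$ with $y\ge0$, and with $y(c,\cdot)>0$ whenever $\deg c=k$, such that every action $a\subseteq T_k$ that is not noisy in round $k$ has $\varphi_k(a)\le0$. The inequality is strict if $a$ has degree $k$.
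\item[(c)] Let $i$ be a counter degree with $2i<k$, and let $\xi\in V_k(p)$. There is a flow $f$ on $T_{k-i}$ inside $B_{k-2i}(p)$ such that $\Delta(f|_B)(c)=[p\in B]\,\xi(c)$ whenever $\deg c\le i$ and $B$ is a $(k-i-\deg c)$-block.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-tech}. Part (c) says that noise which passed the test can be cancelled by transitions of a smaller level.

\subsection{Formal Description}\label{sec-formal}

Define the degrees of $\calC[c]$, $\calT[t]$ and $\calL$ as $\deg c$, $\deg t$ and $\max_t\deg t$. The first two lemmas show that the degrees describe the growth of these measures.

\begin{lemma}\label{lem-upper}
Let $\F$ have finite degree $k$. For all $\Lambda_0,\varepsilon>0$ there is $\Lambda$ such that $\Prob^\sigma_{pv}[\F>\Lambda n^k]\le\varepsilon$ for all $n\ge1$, all $\sigma$, and all non-terminal $pv$ with $v(c)\le\Lambda_0n^{\iota(c)}$ whenever $\iota(c)<\infty$.
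\end{lemma}

The proof is in Appendix~\ref{app-upper}. For the converse, put $N_\delta(k)=\delta n^k$ for finite $k$ and $N_\delta(\infty)=2^{\delta n}$.

\begin{lemma}\label{lem-lower}
For all $\delta,\varepsilon>0$ there is $\delta'>0$ such that the following holds for all large $n$. From every $pv$ with $v(c)\ge N_\delta(\iota(c))$ for all $c$, some strategy achieves all of the following with probability at least $1-\varepsilon$:
\begin{itemize}
\item it returns to $p$ without terminating;
\item by then it has used every transition $t$ at least $N_{\delta'}(\deg t)$ times;
\item every counter $c$ then has value at least $N_{\delta'}(\deg c)$.
\end{itemize}
If the last two items are required only for degree $\infty$, then probability $1-2^{-\delta'n}$ can be achieved.
\end{lemma}

The proof is in Appendix~\ref{app-lower}. The next lemma is proved in Appendix~\ref{app-tech}.

\begin{lemma}\label{lem-time}
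For $\iota\equiv1$, all degrees can be computed in polynomial time.
\end{lemma}

It remains to bound the degrees. Let $C_i$ be the set of counters of degree $i$.

\begin{lemma}\label{lem-degree}
Let $\iota\equiv1$. Let $\mu=1$ if $\A$ is non-probabilistic, and $\mu=2$ otherwise. Suppose that $k$ is a finite degree of a counter or transition, and that the set $I$ of counter degrees below $k$ is non-empty. Then
\[
k\le\mu\Big(\max I+\sum_{i\in I}(|C_i|-1)\,i\Big).
\]
\end{lemma}

The proof is in Appendix~\ref{app-degree}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\iota\equiv1$. Lemmas~\ref{lem-upper} and~\ref{lem-lower} give the first case if $\F$ has finite degree $k$, and the second case if it has degree $\infty$. One strategy serves all $n$, because it can read $n$ from the initial configuration. Lemma~\ref{lem-time} gives the algorithm.

If $C_1=\emptyset$, then $\Delta(x_2)$ is positive on all counters. For large $N$, the flow $x_1+Nx_2$ then shows in every round that no degree is assigned. Otherwise, let $1=i_1<i_2<\cdots$ be the finite counter degrees and put $m_j=|C_{i_j}|$. Lemma~\ref{lem-degree} and induction give $i_j\le r_j$ for the sequence \eqref{eq-rec}. They also give $k\le r_{j+1}$ for every finite degree $k>1$, where $i_j$ is the largest counter degree below $k$. Appending a term $1$ to $m_1,\dots,m_j$ does not decrease the last value of \eqref{eq-rec}, so $k\le K_\mu(d)$.
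\end{proof}

Theorem~\ref{thm-opt} is proved in Appendix~\ref{app-opt}. The smallest case in which $2^d$ is exceeded is $d=3$, and it shows how the construction works. Two counters with a linear sum allow $n^2$ random changes of that sum. If each change opens a transfer of $n$ units between the two counters, we get $n^3$ transfers. These can compensate $n^4$ random exchanges between the two counters, which raise a third counter to $n^4$. A random walk on the third counter lasts $n^8$ steps, and using the first two counters again gives $n^9$ and then $n^{10}$.

\section{General VASS MDPs}\label{sec-general}

Without strong connectivity, the growth depends on the sequence of visited MECs, called the type of the computation in \cite{AK23}. Call a transition \emph{transient} if it belongs to no MEC. Along a computation we maintain a \emph{profile}, which initially assigns $1$ to every counter and $0$ to every transition.

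The profile is updated whenever the computation is in a MEC, either at its start or directly after a transient transition. We then compute the degrees of that MEC, taking the current profile of the counters as $\iota$, and raise the profile to these degrees wherever they are larger. Let $D_\F$ be the limit of the profile at $c$ or $t$, or the maximum of these limits over all transitions if $\F=\calL$. The value $D_\F$ does not depend on the counter values. For $k\in\{0,1,\dots,\infty\}$ put
\[
\theta_k=\sup_\sigma\Prob^\sigma_{p_0}[D_\F\ge k].
\]

\begin{theorem}\label{thm-general}
Let $\A$ be any $d$-dimensional VASS MDP. The sequence $1=\theta_0\ge\theta_1\ge\cdots$ converges to $\theta_\infty$, and for every $0<\rho<1$:
\begin{itemize}
\item if $\theta_{k+1}<1-\rho<\theta_k$ for a finite $k$, then $f^\F_\rho\in\Theta(n^k)$, which for $k=0$ means that $f^\F_\rho$ is bounded;
\item if $1-\rho<\theta_\infty$, then $f^\F_\rho\in2^{\Omega(n)}$.
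\end{itemize}
For $k\in\N$, the number $\theta_k$ is rational and computable in time polynomial in $k^d$ and the size of $\A$.
\end{theorem}

The proof is in Appendix~\ref{app-general}. Computing $\theta_k$ in polynomial time is unlikely to be possible, since deciding $\calL\in\Omega(n^k)$ is NP-complete for non-probabilistic VASS and fixed $k\ge3$ \cite{AK21}.

The theorem omits only those $\rho$ for which $1-\rho$ is one of the $\theta_k$, and there the conclusion can fail. Consider a Markov chain with two counters in which $p_0$ moves to $p$ or $q$ with probability $\frac12$ each. The state $p$ has two equally likely loops $(0,\pm1)$, and $q$ has two equally likely loops $(\pm1,1)$. Let $\F$ be the complexity of the second counter, and let $m\ge n$. From $p$, the probability of $\F>m$ is $(n+1)/(m+2)$. From $q$, we have $\F=n+H-1$, where $H$ is the time a simple random walk needs to go from $n$ to $-1$. Hence $\Prob[\F\le m]\ge\frac12$ if and only if
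\[
\Prob[H\le m-n+1]\ge\frac{n+1}{m+2}.
\]
For $m\sim an^2/\ln n$, the right side is $n^{-1+o(1)}$. By the reflection principle and the binomial tail estimate, the left side is $n^{-1/(2a)+o(1)}$. Thus $f^\F_{1/2}(n)\sim n^2/(2\ln n)$.

\section{Conclusions}

Strongly connected VASS MDPs obey the same dichotomy as VASS, between $\Theta(n^k)$ and $2^{\Omega(n)}$. Randomness changes the largest possible degree, whose growth rate in the dimension rises from the golden ratio to $\alpha$. For general VASS MDPs, the dichotomy holds at all confidence levels except the thresholds $\theta_k$.

We do not treat games with both angelic and demonic nondeterminism, and we do not distinguish between growth rates beyond $2^{\Omega(n)}$. Both are natural next steps.

\appendix

\section{Technical Lemmas}\label{app-tech}

\begin{proof}[Proof of Lemma~\ref{lem-basic}]
(a) The second statement holds because $c$ received no degree in round $k-1$. For the first, let $i=\deg c<k$. The flow $x_k$ solves $(\mathrm I_i)$, since it is on $T_{i+1}$ and every block constraint of $(\mathrm I_i)$ is a sum of constraints of $(\mathrm I_{k-1})$. Maximality of $x_{i+1}$ gives $\Delta(x_k)(c)=0$. This number is the sum of the non-negative numbers $\Delta(x_k|_B)(c)$ over the $(k-i)$-blocks $B$, so they all vanish.

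(b) Let $x$ range over the flows on the non-noisy actions of $T_k$. Let $L$ be the space of vectors that list the values $x(a)$ of these actions and the left sides $\Delta(x|_B)(c)$ of the constraints of $(\mathrm I_k)$. Take $s$ and $s'$ from Lemma~\ref{lem-tucker}, and denote the entries of $s'$ by $\eta(a)$ and $y(c,B)$. Every non-negative vector of $L$ is orthogonal to $s'$, so $s$ has the same support as the vector of $x_{k+1}$. Hence $\eta(a)>0$ if $a$ has degree $k$, and $y(c,Q)>0$ if $\deg c=k$.

The linear form $\sum_a\eta(a)x(a)+\sum_{c,B}y(c,B)\Delta(x|_B)(c)$ in the variables $x(a)$ vanishes on all these flows. It is therefore a linear combination of the forms ``outflow minus inflow at $p$'', with coefficients $z(p)$. Comparing the coefficients of $x(a)$ shows that the potential given by $y$ and $z$ has drift $-\eta(a)$.

(c) By linearity, assume that $\xi$ is the effect of a $T_k$-cycle $\gamma$ in $B_k(p)$. Consider the space of $(k-1-i)$-local potentials that depend only on counters of degree at most $i$. Its coordinates are the $z(q)$ and the $y(c,B)$ for $(k-i-\deg c)$-blocks $B$.

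No action of $T_k$ is noisy in round $k-1$. So the linear form $\sum_{t\in\gamma}\varphi(t)=\sum_cy(c,p)\xi(c)$ vanishes whenever all the forms $\varphi(a)$, $a\subseteq T_{k-i}$, vanish. Hence it equals $\sum_af(a)\varphi(a)$ for some rational numbers $f(a)$. Comparing the coefficients of $z$ shows that these define a flow $f$ on $T_{k-i}$. Comparing those of $y$ gives the required equations. Each block in these equations is contained in $B_{k-2i}(p)$ or disjoint from it, so they remain true when $f$ is restricted to $B_{k-2i}(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-time}]
A single round takes polynomial time, using linear algebra for the noise test and linear programming for $(\mathrm I_k)$. Call $k\ge2$ a \emph{candidate} if $k=h+i$ or $k=h+i+i'$, where $i,i'$ are counter degrees below $k$, and $h$ is zero or a transition degree below $k$.

Suppose that $k\ge2$ is not a candidate, and let $(i,\varphi)$ be a witness for an action $a\subseteq T_k$ in round $k$. Then $2i\le k-1$ and $T_{k-i+1}=T_{k-i}$. For $\deg c\le i$, the $(k-i+1-\deg c)$-blocks equal the $(k-i-\deg c)$-blocks. So $(i,\varphi)$ is a witness in round $k-1$, which contradicts $a\subseteq T_k$. Thus no action is noisy in round $k$. The $(k+1-\deg c)$-blocks equal the $(k-\deg c)$-blocks for every $c$, so $x_k$ solves $(\mathrm I_k)$. By Lemma~\ref{lem-basic}(a), round $k$ assigns no degree.

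It therefore suffices to run round $1$ and then always the next candidate, until none is left. At most $d+|T|$ rounds assign a degree. At each moment there are polynomially many candidates, each at most three times the largest degree assigned so far. Hence polynomially many rounds are run, and all degrees have $O(d+|T|)$ bits.
\end{proof}

\section{Proof of Lemma~\ref{lem-upper}}\label{app-upper}

We use induction on $k$. By the induction hypothesis, there is $\Lambda_1\ge\Lambda_0$ such that, with probability at least $1-\varepsilon/2$, no counter $c$ with $\deg c<k$ exceeds $\Lambda_1n^{\deg c}$ before termination. Let $\tau$ be the first time at which such a counter exceeds this value or the configuration is terminal. We cap $\tau$ at an arbitrary finite horizon, which may be sent to infinity at the end. The constants below depend only on $\A$, $\iota$, $k$ and $\Lambda_1$.

Before time $\tau$, the following holds for $h\le j\le k$:
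\begin{equation}\label{eq-jump}
\text{a transition of degree $h$ changes a fixed $j$-local potential by $O(n^{j-h})$.}
\end{equation}
Indeed, if $t=(p,u,q)$ has degree $h$ and $y(c,p)\ne y(c,q)$, then $t\notin T_{j+1-\deg c}$. So $\deg c\le j-h<k$, and the value of $c$ is $O(n^{j-h})$. All other contributions are $O(1)$.

Let $\#a$ be the number of uses of the action $a$ before time $\tau$. We show by induction on $j\le k$ that $\E\,\#a=O(n^j)$ for every action $a$ of degree $j$.

\medskip\noindent\textbf{Noisy actions.} Let $(i,\varphi)$ be a witness for $a$ in round $j$. Since $i<k$, we have $|\varphi|=O(n^i)$ up to time $\tau$. An action $a'\subseteq T_{j-i+1}$ has drift zero, so it increases $\varphi^2$ in conditional expectation by $\sum_{t\in a'}P(t)\varphi(t)^2\ge0$. For $a'=a$ this is a positive constant. Every other action has a degree $h\le j-i$. By \eqref{eq-jump}, it changes $\varphi^2$ by $O(n^i\cdot n^{j-i-h})$, and it is used $O(n^h)$ times in expectation. Summing over all steps gives
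\[
\E\,\#a=O(n^{2i})+O(n^j)=O(n^j).
\]

\noindent\textbf{Other actions.} Let $Z$ be the running sum of the absolute changes of $\varphi_j$ caused by actions that have degree below $j$ or are noisy in round $j$. By \eqref{eq-jump} and the bounds already proved, $\E Z=O(n^j)$ at time $\tau$. By Lemma~\ref{lem-basic}(b), $\varphi_j-Z$ is a supermartingale up to time $\tau$, and every non-noisy action of degree $j$ lowers it in expectation by a positive constant. The initial value of $\varphi_j$ is $O(n^j)$, because $\varphi_j$ ignores the counters with $\iota(c)>j$. Also $\varphi_j\ge-O(1)$ up to time $\tau$, because $y\ge0$. Hence $\E\,\#a=O(n^j)$.

\medskip
Markov's inequality now proves the lemma for $\calT[t]$ and $\calL$. If $\deg c=k$, stop in addition when $c$ first exceeds $\Lambda n^k$. At the resulting stopping time we have $\E\varphi_k=O(n^k)$ and $\varphi_k\ge y(c,\cdot)\,v(c)-O(1)$, where $y(c,\cdot)$ is a positive constant. So $c$ exceeds $\Lambda n^k$ before time $\tau$ with probability $O(1/\Lambda)$, which is at most $\varepsilon/2$ for large $\Lambda$. \qed

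\section{Proof of Lemma~\ref{lem-lower}}\label{app-lower}

The strategy runs a polynomial phase for each $k=1,2,\dots$ up to the largest finite degree, followed by one exponential phase.

\subsection{Tours and Schedules}

Let $x$ be a multi-component and $B$ the state set of a connected component of its support. Choosing transitions with probabilities proportional to $x$ is a legal strategy, and it turns $B$ into an irreducible Markov chain. Fix a cyclic order on $B$. A \emph{move} starts in a state of $B$ and follows this chain, for at least one step, until it reaches the next state in the order. A \emph{tour} consists of $|B|$ consecutive moves. A move has fixed endpoints, and its length has an exponential tail. The \emph{nominal effect} of a sequence of moves is the sum of their expected effects.

The expected transition counts of a tour form a flow with the same branching ratios as $x$. By uniqueness of the stationary distribution, they are a positive rational multiple of $x|_B$. Call $x$ \emph{integral} if every such $x|_B$ is the expected count vector of a whole number of tours. We say that these tours \emph{realize} $x|_B$. Every multi-component has an integral multiple, so we assume that all $x_k$ are integral.

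Let $m\in\N$, and let $x$ be an integral multi-component with support $T_j$. For $h\le j$ and a state $q$ in a non-trivial $h$-block $B$, define a sequence of moves $W_h(q)$ from $q$ to $q$ as follows.
\begin{itemize}
\item Take the tours from $q$ that realize $x_h|_B$, or $x|_B$ if $h=j$. Their moves have \emph{level} $h$.
\item If $h<j$, do the following for each non-trivial $(h+1)$-block $B'\subseteq B$. Find the first of these moves that starts in a state $q'\in B'$, and insert $m$ copies of $W_{h+1}(q')$ before it.
\end{itemize}
The \emph{schedule} $S(x,q)$ consists of $m$ copies of $W_1(q)$. It has $O(m^h)$ moves of level $h$. If $B_j(q)$ is non-trivial, it contains $m^j$ copies of $W_j(q)$, which we call its \emph{units}.

A flow $f$ on $T_j$ \emph{delivers $w$ at $q$ on level $j$} if $\Delta(f|_B)(c)=[q\in B]\,w(c)$ whenever $\deg c<j$ and $B$ is a $(j-\deg c)$-block. By Lemma~\ref{lem-basic}(a), $x_j$ delivers $0$.

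\begin{lemma}\label{lem-schedule}
Let $x$ deliver $w$ at $q$ on level $j$, where $w=0$ or $B_j(q)$ is non-trivial. A prefix of $S(x,q)$ with $\ell$ complete units has nominal effect $\ell\,w(c)+O(m^{\min(j,\deg c)})$ on each counter $c$.
\end{lemma}

\begin{proof}
Let $r=\deg c$. For $r\ge j$ the claim follows from the length of the schedule, so let $r<j$. The moves of level at most $r$ contribute $O(m^r)$. For $h>r$, group the moves of level $h$ by the copy of $W_{h-r}$ that contains them. If $h<j$, a complete group that belongs to the $(h-r)$-block $B$ contributes $m^r\Delta(x_h|_B)(c)=0$. If $h=j$, it contributes $m^r[q\in B]\,w(c)$, which is $w(c)$ times the number of units in that copy. For each $h$, at most one group is incomplete, and it involves $O(m^r)$ moves and units.
\end{proof}

\begin{lemma}\label{lem-directions}
Let $j\ge1$ and $q\in Q$. The space $V_j(q)$ is contained in the span of finitely many vectors $w$, each with an \emph{order} $i$, $1\le i\le\lceil j/2\rceil$, such that:
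\begin{itemize}
\item $w$ vanishes on the counters of degree below $i$;
\item if $2i<j$, there are integral multi-components $x^+$ and $x^-$ with support $T_{j-i}$ that deliver $w$ and $-w$, respectively, at $q$ on level $j-i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ belong to a basis of $V_j(q)$. Let $i_1<\dots<i_s$ be the counter degrees below $j/2$, let $f_1,\dots,f_s$ be the corresponding flows from Lemma~\ref{lem-basic}(c), and put $f_0=0$. For $1\le h\le s$, let $g=f_h-f_{h-1}$, $w_h=\Delta(g)$ and $i=i_h$. Then $g$ is on $T_{j-i}$ and inside $B_{j-2i}(q)$.

If $\deg c<i$, then $f_h$ and $f_{h-1}$ have the same effect $[q\in B]\,\xi(c)$ on $c$ in every $(j-i-\deg c)$-block $B$. In particular $w_h(c)=0$. If $\deg c\ge i$, then $g$ is inside the $(j-i-\deg c)$-block of $q$. So $g$ delivers $w_h$ at $q$ on level $j-i$. We give $w_h$ order $i$ and take $x^\pm=Nx_{j-i}\pm g$ for a large $N$. Multiplying $w_h$ and $x^\pm$ by a common positive integer makes $x^\pm$ integral.

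Before this scaling, $\xi-\sum_hw_h=\xi-\Delta(f_s)$ vanishes on the counters of degree below $j/2$. We give this remainder order $\lceil j/2\rceil$.
\end{proof}

\subsection{The Polynomial Phases}

Fix $k$, and let $p$ be the current state. Call $c$ \emph{growing} if $\iota(c)<k\le\deg c$. Put $e(c)=k-1$ if $c$ is growing, and $e(c)=\min(k,\deg c)$ otherwise. Phase $k$ has integer parameters $1\le m\le M$, and all constants below are independent of them.

The phase executes the \emph{main schedule} $S(x_k,p)$. By Lemma~\ref{lem-schedule}, each of its prefixes has nominal effect $O(m^{e(c)})$ on a counter $c$ that is not growing. For a growing counter, the moves of level below $k$ contribute $O(m^{k-1})$, and the level-$k$ moves of each complete copy of $W_1(p)$ contribute $m^{k-1}\Delta(x_k)(c)>0$. So the nominal effect of each prefix is at least $-O(m^{k-1})$, and that of the whole schedule is $m^k\Delta(x_k)(c)+O(m^{k-1})$.

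\medskip\noindent\textbf{Accounts.} For each $j\le k$, each $q$ in a non-trivial $j$-block, and each vector $w$ from Lemma~\ref{lem-directions}, we keep a number $s$, the \emph{account}, which starts at $0$. Let $i$ be the order of $w$. If $2i<j$, the account owns the two schedules $S(x^\pm,q)$, both with parameter $m$.

Suppose that a move of level $j$, from any schedule, has just ended in $q$. The effects of two paths in $B_j(q)$ with the same endpoints differ by an element of $V_j(q)$. Hence the actual effect of the move minus its expected effect lies in $V_j(q)$. We write this deviation as $\sum_w\beta_ww$, using fixed linear maps, and add $\beta_w$ to the account of $(j,q,w)$. Each $\beta_w$ has conditional mean zero and bounded second moment.

As long as one of these accounts has $|s|\ge M^i$, it requests a \emph{reset}. The current schedule is suspended, $s$ is moved by $M^i$ towards zero, and the next $M^i$ units of one of the account's schedules are executed. We use $S(x^-,q)$ if $s$ was positive and $S(x^+,q)$ otherwise. The reset starts and ends in $q$. It uses only moves of level below $j$, and these may cause resets in turn. Since levels strictly decrease, a suspended schedule is never called. The phase \emph{fails} if a requested schedule does not exist or has too few units left, or if a move takes more than $M$ steps.

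\medskip\noindent\textbf{Probability of failure.} There are constantly many schedules, so at most $O(m^j)$ moves of level $j$ are ever executed. Fix an account. Each such move increases $s^2$ by $O(1)$ in conditional expectation, and each reset decreases $s^2$ by at least $M^{2i}$. An unmet request also has $s^2\ge M^{2i}$. So the expected number of requests is $O(m^j/M^{2i})$.

If $2i\ge j$, then any request at all has probability $O(m/M)$. If $2i<j$, a schedule runs out only after more than $m^{j-i}/M^i$ requests. By Markov's inequality, this has probability $O(m^i/M^i)$. Altogether, the phase fails with probability $O(m/M)+O(M^k)e^{-\Omega(M)}$.

\medskip\noindent\textbf{Counter values.} Suppose that the phase has not failed. Then every account satisfies $s=O(M^i)$ at all times. The actual effect so far is the sum of the nominal effects of the executed prefixes of all schedules, the deviations of the completed moves, and the effect $O(M)$ of the current move.

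Consider one account. By Lemma~\ref{lem-schedule}, the deviations credited to it and the nominal effects of its two schedules together contribute
\[
\big(s+O(M^i)\big)\,w(c)+O\big(m^{\min(k-1,\deg c)}\big)
\]
to the counter $c$. The term $O(M^i)$ covers a reset in progress. If $w(c)\ne0$, then $i\le\min(\deg c,\lceil k/2\rceil)\le e(c)$. Hence the actual effect on $c$ always differs from the nominal effect of the main schedule by $O(M^{e(c)})$.

\medskip\noindent\textbf{Choice of parameters.} Before phase $k$, every counter $c$ is guaranteed to be in $\Omega(n^{e(c)})$, by its initial value or by the earlier phases. Take $M=\lfloor\eta n\rfloor$ with $\eta>0$ so small that the phase uses up at most half of the amount guaranteed so far for each counter. Then take $m=\lfloor\eta'n\rfloor$ with $\eta'/\eta>0$ so small that the probability of failure is below any prescribed constant.

After a successful phase, the growing counters are in $\Omega(n^k)$. The main schedule contains at least $m^k$ tours of every non-trivial $k$-block, and each $t\in T_k$ occurs in some move of such a tour with positive probability. By the law of large numbers, $t$ is used $\Omega(n^k)$ times with probability tending to one. After the last polynomial phase, the requirements for all finite degrees are met.

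\subsection{The Exponential Phase}

This phase needs only that all counters are in $\Omega(n)$ and that those with $\iota(c)=\infty$ are in $2^{\Omega(n)}$. Call a counter \emph{slow} if its degree is finite, and \emph{fast} if $\iota(c)<\deg c=\infty$. Take $k$ larger than three times every finite degree and every finite value of $\iota$, and put $x=x_k$. Then $T_k$ is the set of transitions of degree $\infty$. Below, blocks are the non-trivial $k$-blocks. If there is none, then no counter is fast, and the phase only returns to the initial state.

By Lemma~\ref{lem-basic}(a), $\Delta(x|_B)$ vanishes on slow counters for every block $B$, and $\Delta(x)$ is positive on fast counters. Apply Lemma~\ref{lem-basic}(c) with the largest finite counter degree, if there is one. It shows that for each block $B$ there are flows $f_1,\dots,f_s$ on $T_k$ inside $B$, with $s\ge1$, whose effects on the slow counters span those of all $T_k$-cycles in $B$. We scale them so that all $x|_B\pm f_h$ are multi-components with the same support as $x|_B$.

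\medskip\noindent\textbf{Batches.} Let $L=\lfloor\eta n\rfloor$, and fix a base state in each block. A \emph{batch} in $B$ starts and ends in the base state. Let $\xi$ be the total effect of the earlier batches in $B$ on the slow counters. It is a sum of cycle effects, so we can write $\xi=\sum_h\beta_h\Delta(f_h)$ on the slow counters, with $\beta_h=O(\|\xi\|)$. For each $h$, the batch realizes
\[
\tfrac12(L/s-\beta_h)\,(x|_B+f_h)\qquad\text{and}\qquad\tfrac12(L/s+\beta_h)\,(x|_B-f_h)
\]
by tours, rounding the number of tours to an integer. Its nominal effect is $L\Delta(x|_B)-\sum_h\beta_h\Delta(f_h)+O(1)$.

Fix a small constant $\zeta>0$, and suppose that $\|\xi\|\le\zeta L$. Then all the weights above lie between $L/(4s)$ and $L$. Tours are independent and have exponential tails. By the Chernoff bound, with probability $1-e^{-\Omega(L)}$ the batch takes $O(L)$ steps, uses every $T_k$-transition of $B$, and has effect within $\zeta L$ of $L\Delta(x|_B)-\sum_h\beta_h\Delta(f_h)$. We then call it \emph{good}. After a good batch, $\|\xi\|\le\zeta L$ holds again. The effect of a good batch on a fast counter $c$ is $L\Delta(x|_B)(c)+O(\zeta L)$.

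\medskip\noindent\textbf{Sweeps.} For $j=0,\dots,R-1$, sweep $j$ travels to each block in turn and runs $b_j=\lfloor(1+\beta)^j\rfloor$ batches there. After the last sweep we travel to the initial state. For travelling we choose transitions uniformly at random.

Suppose that all batches are good. If $\zeta$ is small enough, there are constants $\gamma,\Gamma>0$, independent of $\beta$, with the following property. The batches of sweep $j$ add at least $\gamma Lb_j$ to every fast counter, and they lower it in the meantime by at most $\Gamma Lb_j$. Put $\beta=\gamma/(2\Gamma)$. The gain before sweep $j$ is then at least
\[
\frac{\gamma L}{2}\cdot\frac{(1+\beta)^j-1}{\beta}\ge\Gamma L\,(b_j-1).
\]
So the batches never take a fast counter more than $\Gamma L$ below its starting value. They change the slow counters by $O(L)$ at all times.

Take $R=\lfloor\kappa L\rfloor$ for a small constant $\kappa>0$. There are $2^{O(\kappa L)}$ batches and $O(\kappa L)$ trips. With probability $1-e^{-\Omega(L)}$, all batches are good and all trips together take at most $L$ steps. For small $\eta$, each slow or fast counter then keeps at least half of its guaranteed amount throughout. So does each counter with $\iota(c)=\infty$, since the phase has only $2^{O(\kappa L)}$ steps. At the end, the fast counters and the numbers of uses of the transitions in $T_k$ are at least $2^{\Omega(n)}$.

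This proves Lemma~\ref{lem-lower}. Its last sentence follows by running the exponential phase alone. \qed

\section{Proof of Lemma~\ref{lem-degree}}\label{app-degree}

Put $r=\max I$ and $s=\sum_{i\in I}(|C_i|-1)i$. We assume $k>\mu(r+s)$ and show that round $k$ assigns no degree.

For $i\in I$, $p\in Q$ and $i<j\le k$, let $S_i(j,p)\subseteq\Q^{C_i}$ be the space of restrictions $\Delta(f)|_{C_i}$, where $f$ ranges over the flows on $T_j$ inside $B_{j-i}(p)$ such that
\[
\Delta(f|_B)(c)=0\qquad\text{whenever $\deg c<i$ and $B$ is a $(j-\deg c)$-block.}
\]
For $j>k$, put $S_i(j,p)=\{0\}$. These spaces decrease as $j$ grows.

The space $S_i(i+1,p)$ does not contain the all-ones vector. If a flow $f$ produced this vector, then for large $N$ the flow $f+Nx_{i+1}$ would solve $(\mathrm I_i)$ with positive effect on $C_i$, by Lemma~\ref{lem-basic}(a). This contradicts the maximality of $x_{i+1}$. Hence there are at most $|C_i|-1$ values of $j$ with $S_i(j,p)\ne S_i(j+1,p)$.

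Call an integer $\lambda$ with $\mu r<\lambda\le k$ \emph{quiet for $p$} if
\[
S_i\big(\lambda-(\mu-1)i,\,p\big)=S_i(\lambda+i,\,p)\qquad\text{for all }i\in I.
\]
Each of the values $j$ just counted breaks this equation for at most $\mu i$ values of $\lambda$. There are $k-\mu r>\mu s$ values of $\lambda$, so every state has a quiet one. In Steps~1 and~2, let $\lambda$ be quiet for $p$, let $B=B_\lambda(p)$, and let $E$ be the set of $T_\lambda$-transitions with source in $B$.

\medskip\noindent\textbf{Step 1.} \emph{For every $\xi\in V_\lambda(p)$ there is a multi-component on $E$ whose effect agrees with $\xi$ on all counters of degree below $k$.}

We treat the degrees $i\in I$ in increasing order. Suppose that $\xi\in V_\lambda(p)$ already vanishes on the counters of degree below $i$. Then $\xi|_{C_i}\in S_i(\lambda-(\mu-1)i,p)$. For $\mu=2$ this follows from Lemma~\ref{lem-basic}(c). For $\mu=1$ it holds because cycles are flows, so that $\xi$ is itself the effect of a flow on $E$. Since $\lambda$ is quiet, $\xi|_{C_i}\in S_i(\lambda+i,p)$.

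If $\lambda+i>k$, then $\xi|_{C_i}=0$ and there is nothing to do. Otherwise, some flow $f$ on $T_{\lambda+i}$ inside $B$ agrees in its effect with $\xi$ on all counters of degree at most $i$. By Lemma~\ref{lem-basic}(a), $x_{\lambda+i}|_B$ has effect zero on these counters. Adding a large multiple of it makes $f$ a multi-component on $E$. Then $\Delta(f)\in V_\lambda(p)$, and we continue with $\xi-\Delta(f)$. The sum of the multi-components obtained in this way is as required.

Apply Step~1 to $\xi=-\Delta(x_\lambda|_B)$ and add $x_\lambda|_B$. This gives a multi-component $g$ with support exactly $E$ and effect zero on all counters of degree below $k$.

\medskip\noindent\textbf{Step 2.} \emph{For $\lambda\le j\le k$, we have $E\subseteq T_j$, and no action of $E$ is noisy in round $j$. In particular, $B$ is a $j$-block.}

We use induction on $j$. Suppose that $E\subseteq T_j$, and that $(i,\varphi)$ is a witness in round $j$ for an action of $E$. The coefficient vector $y$ of $\varphi$ is constant on $B$, and $\varphi$ has drift zero on $E$. Hence $y\cdot\Delta(x)=0$ for every multi-component $x$ on $E$. By Step~1, $y\cdot\xi=0$ for every $\xi\in V_\lambda(p)$.

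So the increments $\varphi(t)$ sum to zero along every cycle of $E$. Therefore there is a function $\psi$ on $B$ with $\varphi(t)=\psi(q')-\psi(q)$ for all $t=(q,u,q')\in E$. All drifts are zero, so all $E$-successors of a state maximizing $\psi$ also maximize $\psi$. As $E$ is strongly connected, $\psi$ is constant. Thus $\varphi(t)=0$ on $E$, a contradiction.

If $j<k$, then $g+Nx_{j+1}$ solves $(\mathrm I_j)$ for large $N$. Indeed, $g$ lies inside a single block of each constraint and has effect zero on the counters of degree below $k$, while $x_{j+1}$ has positive effect on all the others. By maximality, $E\subseteq T_{j+1}$.

\medskip\noindent\textbf{Step 3.} \emph{The flow $x_k$ solves $(\mathrm I_k)$.}

By Step~2, applied to every state, no action is noisy in round $k$. Let $i\in I$, let $D$ be a $(k+1-i)$-block, let $p\in D$, and let $\lambda$ be quiet for $p$. We show that $\Delta(x_k|_D)$ vanishes on $C_i$.

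If $\lambda\le k-i$, then $D$ is also a $(k-i)$-block by Step~2, and Lemma~\ref{lem-basic}(a) applies. If $\lambda>k-i$, then
\[
S_i(k,p)\subseteq S_i(\lambda-(\mu-1)i,p)=S_i(\lambda+i,p)=\{0\}.
\]
For $\deg c<i$, the block $D$ is a union of $(k-\deg c)$-blocks. By Lemma~\ref{lem-basic}(a), $x_k|_D$ is therefore one of the flows that define $S_i(k,p)$, and so its effect on $C_i$ is zero.

Finally, $\Delta(x_k)$ is positive on the counters of degree at least $k$. Thus $x_k$ is a solution of $(\mathrm I_k)$ with support $T_k$ and positive effect on all counters that have no degree yet. So round $k$ assigns no degree, contrary to the choice of $k$. \qed

\section{Proof of Theorem~\ref{thm-opt}}\label{app-opt}

\subsection{The Construction}

Fix $\mu$ and $m_1,\dots,m_g$. We construct a system whose termination complexity has degree $r_{g+1}$. Split the counters into groups $G_1,\dots,G_g$ with $|G_j|=m_j$, and choose a \emph{leader} $c_j$ in each group. Let $\mathbf e_c$ be the unit vector of the counter $c$.

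There is one gadget for each $j$. To describe it, put $w_0=\mathbf e_{c_j}$ and $\omega_0=r_j$. Let $b_1,\dots,b_l$ be the non-leaders in $G_1\cup\dots\cup G_j$. If $b_h\in G_i$, put $w_h=\mathbf e_{b_h}-\mathbf e_{c_i}$ and $\omega_h=r_i$. Let $\lambda_h=\mu(\omega_0+\dots+\omega_h)$, so that $\lambda_l=r_{j+1}$. The gadget has nondeterministic states $o,p_0,\dots,p_l$ and the following transitions.
\begin{itemize}
\item For $0\le h\le l$, \emph{link $h$} leads from $o$ to $p_h$ and back. If $\mu=1$, the way to $p_h$ is one transition with update $-w_h$. If $\mu=2$, it is a transition with update $0$ to a new probabilistic state, which moves to $p_h$ with update $w_h$ or $-w_h$, each with probability $\frac12$. The transition back has update $0$, except that for $h=l$ and $j<g$ it adds one to every counter of $G_{j+1}$.
\item For $1\le h\le l$, there is a loop with update $w_h$ at $p_{h-1}$. If $\mu=2$, there is also a loop with update $-w_h$ at $o$.
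\end{itemize}
The states $o$ of the $g$ gadgets are joined in a directed \emph{ring} by transitions with update $-\mathbf e_{c_1}$. The resulting system is strongly connected.

\medskip\noindent\textbf{The case $\mu=1$.} The sum of $G_1$ never increases, so the ring is used $O(n)$ times. Assume that, for $i\le j$, the sum of $G_i$ receives $O(n^{r_i})$ units in total. Then link $0$ of gadget $j$ is used $O(n^{r_j})$ times. The counter $b_h$ cannot increase while the computation stays in gadget $j$ and avoids link $h-1$. So link $h$ is used $O(n^{\omega_h})$ times in each such stretch. The loop $w_h$ decreases a leader, so it is used $O(n^{\omega_h})$ times in each visit to $p_{h-1}$. By induction on $h$, both are used $O(n^{\lambda_h})$ times. Hence $G_{j+1}$ receives $O(n^{r_{j+1}})$ units, and $\calL\in O(n^{r_{g+1}})$.

For the lower bound, run the gadgets in order. In gadget $j$, use link $0$ exactly $m^{\omega_0}$ times, where $m=\lfloor\delta_jn\rfloor$. In each use of link $h-1$, take the loop $w_h$ exactly $m^{\omega_h}$ times, return to $o$, and then use link $h$ exactly $m^{\omega_h}$ times in the same recursive way. These uses of link $h$ undo the loops. If $\delta_j$ is small enough compared with $\delta_{j-1}$, no counter becomes negative. Link $l$ is used $m^{r_{j+1}}$ times, which fills $G_{j+1}$ for the next gadget.

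\medskip\noindent\textbf{The case $\mu=2$.} We claim that the counters of $G_j$ have degree $r_j$ and the ring has degree $1$. In each gadget, we claim that link $h$ has degree $\lambda_h$ and the loops $\pm w_h$ have degree $\lambda_{h-1}+\omega_h$. The largest of these numbers is $r_{g+1}$. Assume that the rounds before round $k$ agree with the claim.

Only the probabilistic actions of the links can be noisy. Let $(i,\varphi)$ be a witness for link $h$ of gadget $j$, with coefficient vector $y$ on that link. Then $y\cdot w_h\ne0$, so $i\ge\omega_h$. Suppose that $k<\lambda_h$. For $h=0$ this contradicts $2i\le k$. For $h\ge1$ we get $k-i+1\le\lambda_{h-1}+\omega_h$. So the loop $-w_h$ at $o$ lies in $T_{k-i+1}$, which forces $y\cdot w_h=0$. Hence the link is not noisy before round $\lambda_h$.

In round $k=\lambda_h$ there is a witness with $i=\omega_h$. For $h=0$, take the sum of the counters in $G_j$. Its drift is non-zero only on transitions of degree $r_j$. For $h\ge1$, take the potential that equals the value of $b_h$ in gadget $j$ and is $0$ elsewhere. Its coefficients are constant on $(\lambda_{h-1}+1)$-blocks. Within the gadget, its drift is non-zero only on the two loops $\pm w_h$, whose degree is $k-i$.

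Now consider $(\mathrm I_k)$. The unit flow around a link with $\lambda_h>k$ is a solution. For the last link of gadget $j<g$, it has positive effect on $G_{j+1}$. If $\lambda_{h-1}+\omega_h>k$, then the sum of the two loops $\pm w_h$ is a solution, because link $h-1$ puts them in the same $(k+1-\omega_h)$-block. Thus nothing with a claimed degree above $k$ receives degree $k$. Everything with claimed degree $k$ does receive it:
\begin{itemize}
\item A link with $\lambda_h=k$ carries no flow, because its probabilistic action is noisy.
\item If $r_j=k$, then no action that can still carry flow increases the sum of $G_j$ in expectation. So every solution has effect zero on $G_j$. For $k=1$, it also vanishes on the ring.
\item If $\lambda_{h-1}+\omega_h=k$, then $\{p_{h-1}\}$ is a $(k+1-\omega_h)$-block. The constraint for the leader of $b_h$ in this block excludes the loop $w_h$. The constraint for $b_h$ in the block of $o$ excludes the loop $-w_h$.
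\end{itemize}
This proves the claim. By Lemmas~\ref{lem-upper} and~\ref{lem-lower}, $f^{\calL}_\rho\in\Theta(n^{r_{g+1}})$.

\subsection{The Values $K_\mu(d)$}

Consider the linear maps $X(r,s)=(r,r+s)$ and $Y(r,s)=(\mu r+\mu s,s)$. Start from $(1,0)$ and, for $j=1,\dots,g$, apply $X$ exactly $m_j-1$ times and then $Y$ once. This applies $d$ maps in total, and the first coordinate of the result is $r_{g+1}$.

For $\mu=1$, each map replaces one coordinate by the sum of both. By induction, after $e$ maps the larger coordinate is at most $F_{e+1}$ and the smaller is at most $F_e$. The sequences $(1)$, $(2,\dots,2)$ and $(3,2,\dots,2)$ attain $F_{d+1}$.

For $\mu=2$, we exhibit an extremal norm, the usual tool for bounding a joint spectral radius. Note that $\alpha^3$ is the larger root of $u^2-11u+4$. Define the linear forms $\ell_0(r,s)=r+(\alpha^3-10)s$ and $\ell_{j+1}=\alpha^{-1}\ell_j\circ Y$. Their coefficients, rounded to three decimals, are as follows.
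\[
\begin{array}{c|c|c}
j&\ell_j&\alpha^{-1}\ell_j\circ X\\\hline
0&(1.000,\,0.623)&(0.739,\,0.284)\\
1&(0.910,\,1.193)&(0.957,\,0.543)\\
2&(0.828,\,1.371)&\text{exactly }\ell_0\\
3&(0.753,\,1.377)&(0.969,\,0.626)\\
4&(0.685,\,1.311)&
\end{array}
\]
Coefficientwise, $\ell_4\le\ell_3$, the first three forms in the last column are at most $\ell_0$, and the fourth is at most $0.9\,\ell_0+0.1\,\ell_1$. Hence, on non-negative vectors, each of $X$ and $Y$ multiplies $\max(\ell_0,\dots,\ell_3)$ by at most $\alpha$. This maximum equals $1$ at $(1,0)$ and is at least the first coordinate. So $K_2(d)\le\alpha^d$.

For the lower bound, let $a_j$ be the last value of \eqref{eq-rec} for $j$ repetitions of $(2,1)$. The map $Y\circ Y\circ X$ has trace $11$ and determinant $4$. So $a_0=1$, $a_1=10$ and $a_{j+2}=11a_{j+1}-4a_j$, which gives $a_j\ge0.939\,\alpha^{3j}$. Appending a term $1$ at least doubles the last value, and at most two such terms are needed to reach $d$. Therefore $K_2(d)\ge0.939\,(2/\alpha)^2\alpha^d\ge\frac34\alpha^d$. \qed

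\section{Proof of Theorem~\ref{thm-general}}\label{app-general}

Every multi-component vanishes on the transient transitions. Apply Lemma~\ref{lem-tucker} to the space of all flows, as in the proof of Lemma~\ref{lem-basic}(b). This gives a function on $Q$ whose expected change is non-positive under every action and negative under every transient one. So the expected number of transient steps is bounded by a constant, for all strategies.

Given $\varepsilon>0$, choose $N$ such that more than $N$ transient steps occur with probability at most $\varepsilon$. Computations with at most $N$ transient steps produce only finitely many profiles. Hence $\theta_k\le\theta_\infty+\varepsilon$ for all large $k$, and $\theta_k$ converges to $\theta_\infty$.

\medskip\noindent\textbf{Upper bound.} Apply Lemma~\ref{lem-upper} successively to the first $N+1$ stays in MECs, for all counters and transitions of finite degree, with total error probability $\varepsilon$. The lemma applies to a stay of random length, since a strategy that leaves the MEC can be replaced by one that continues inside it. The transient steps change the counters and the transition counts by $O(N)$. We obtain a constant $\Lambda$ such that, for all $n$ and $\sigma$, the probability that $D_\F$ is finite and $\F>\Lambda n^{D_\F}$ is at most $2\varepsilon$. Therefore
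\[
\Prob^\sigma_{p_0\vec n}[\F>\Lambda n^k]\le\theta_{k+1}+2\varepsilon.
\]
If $\theta_{k+1}<1-\rho$, a small $\varepsilon$ gives $f^\F_\rho\in O(n^k)$.

\medskip\noindent\textbf{Lower bound.} Let $1\le k\le\infty$ and $1-\rho<\theta_k$. The profile is almost surely eventually constant. So there are $\varepsilon>0$, $N'\in\N$ and a strategy $\sigma$ that ignores the counters, such that the profile of $\F$ reaches at least $k$ within $N'$ steps with probability greater than $1-\rho+\varepsilon$.

Follow $\sigma$ for $N'$ steps. Whenever the profile is updated, insert the strategy of Lemma~\ref{lem-lower} for the current MEC, with error probability $\varepsilon/(N'+1)$. Each such detour returns to its starting state and is hidden from $\sigma$. The steps of $\sigma$ itself change the counters by only $O(N')$, so the hypothesis of Lemma~\ref{lem-lower} holds at each detour if the earlier ones succeeded. Only finitely many profiles occur. Hence there is $\delta>0$ such that, for all large $n$, we have $\F\ge N_\delta(k)$ with probability greater than $1-\rho$. This gives $f^\F_\rho(n)\ge N_\delta(k)$.

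\medskip\noindent\textbf{Computing $\theta_k$.} The rounds before round $k$ depend only on $\min(\iota,k)$, and they determine $\min(\deg,k)$. So it suffices to store the profile of the counters truncated at $k$, together with a flag recording whether the profile of $\F$ has reached $k$. The product of $\A$ with this information is a finite MDP with $O(|Q|k^d)$ states, and each update takes time polynomial in $k$ and the size of $\A$. The number $\theta_k$ is the maximal probability of setting the flag, which is rational and computable by linear programming. \qed

\end{document}
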